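# Forcing can add reals and preserve the Axiom of Determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikegami and Trang asked whether a poset can add a new real while preserving AD. We show that this is consistent, relative to $\omega^2$ Woodin cardinals. In fact, if AD holds and $\omega_1$ is $\mathbb R$-supercompact, then $L(\mathbb R)$ is a forcing extension, by a single real, of a proper inner model of ZF + DC + AD. From a stronger hypothesis we obtain a model of $\mathrm{AD}_{\mathbb R}$ with a poset that makes $\mathcal P(\mathbb R)$ countable and preserves $\mathrm{AD}_{\mathbb R}$.

## 1. Introduction

Ikegami and Trang [IT, §1] ask:

> Is there any poset which adds a new real while preserving the truth of AD?

The best previous results are either negative or concern posets that add no reals.

- Under AD, every wellorderable poset that adds a real destroys AD (Chan and Jackson, with Goldberg [CJ, Corollary 3.5]).
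- Under AD, every nontrivial poset that is a surjective image of $\mathbb R$ destroys AD. This is due to Chan and Jackson [CJ] when $\Theta$ is regular, and to Ikegami and Trang [IT] in general.
- Under $\mathrm{AD}^+ + V=L(\mathcal P(\mathbb R))$, every poset that increases $\Theta$ destroys AD [IT].
- A poset can preserve AD while adding a subset of a large cardinal (Woodin and Cunningham; see [IT]), a subset of $\Theta$ [IT], or a set of reals [IT]. None of these examples adds a real.

We answer the question positively. Say that $\omega_1$ is *$X$-supercompact* if there is a countably complete, fine, normal ultrafilter on the set $\mathcal P_{\omega_1}(X)$ of countable subsets of $X$. *Normal* means that if $\emptyset\ne F(\sigma)\subseteq\sigma$ for almost every $\sigma$, then a single point lies in $F(\sigma)$ for almost every $\sigma$.

**Theorem A.** *Assume ZF + AD and that $\omega_1$ is $\mathbb R$-supercompact. Then $L(\mathbb R)$ has an inner model $M$ such that:*

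1. *both $M$ and $L(\mathbb R)$ satisfy ZF + DC + AD;*
2. *$L(\mathbb R)$ is a set-generic extension of $M$, generated over $M$ by a single real;*
3. *$\omega_1^M$ is countable in $L(\mathbb R)$.*

*In particular, $M$ satisfies "there is a poset that adds a real and forces DC + AD".*

The hypothesis follows from $\mathrm{AD}_{\mathbb R}$ (Solovay [S]). It is consistent relative to ZFC with $\omega^2$ Woodin cardinals (Woodin; see [T1]).

A second construction preserves stronger theories and collapses more.

**Theorem B.** *Assume ZF + AD and that $\omega_1$ is $V_\alpha$-supercompact, where $\alpha>\omega$. In a generic extension of $V$ there are an inner model $M$ and a set-generic extension $M[G]$ such that:*

1. *both satisfy ZF + AD, and $V_{\alpha+1}^{M[G]}=V_{\alpha+1}$;*
2. *for some $\bar\alpha>\omega$, the set $V^M_{\bar\alpha}$ is countable in $M[G]$, and $M[G]$ contains an elementary embedding $V^M_{\bar\alpha}\to V^{M[G]}_\alpha$;*
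3. *if $\alpha>\omega_1$, this embedding has critical point $\omega_1^M$;*
4. *if $\alpha\ge\omega+2$ and $\mathrm{AD}_{\mathbb R}$ holds in $V$, then it holds in $M$ and in $M[G]$.*

Trang [T2] constructed models of $\mathrm{AD}_{\mathbb R}$ in which $\omega_1$ is $\mathcal P(\mathbb R)$-supercompact, for example from $\mathrm{AD}_{\mathbb R}$ + "$\Theta$ is measurable". So, relative to that theory, a poset can make $\mathcal P(\mathbb R)$ countable and preserve $\mathrm{AD}_{\mathbb R}$.

Theorems A and B are the new results. Section 7 adapts an argument of Veličković and Woodin to show that the collapse of $\omega_1$ cannot be avoided.

**Method and credit.** Trang and Wilson [TW, §3] combine two tools in ZF: an ultraproduct of small inner models by a fine measure on $\mathcal P_{\omega_1}(\mathbb R)$, and Vopěnka's theorem, which makes outside sets generic over those models. They use this to get lower bounds in consistency strength. In [TW, §7] they also use normality to reflect determinacy to countable sets of reals.

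We use the same combination to build a ground model. The ultraproduct gives a model of AD with only countably many reals. Including the Vopěnka algebra in that model keeps $L(\mathbb R)$ inside one of its generic extensions. We then enlarge the model elementarily until it contains every *member* of some perfect set. Adjoining a *code* for that perfect set recovers all the reals at once.

The enlargement uses the category ultrapower of Kechris and Woodin [KW]. Perfect sets of mutually generic Cohen reals were used to build proper inner models by Veličković and Woodin [VW, §§3–4]. Section 6 uses the idea of generically adding structure to a structureless set, as in Monro [M] and [VW, Theorem 10].

## 2. Conventions and standard facts

We work in ZF. "Generic extension" always means set-generic extension. Talk of generic filters over proper classes is interpreted through the forcing relation in the usual way.

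We write $L(x_1,\dots,x_n)$ for the least inner model of ZF having $x_1,\dots,x_n$ as elements. Each of its elements is definable in it from $x_1,\dots,x_n$, ordinals, and finitely many members of their transitive closures. Thus $L(\mathbb R)=L(V_{\omega+1})$. If $Z$ is a set of ordinals and $x$ is transitive, there is a surjection
$$\Phi_{Z,x}:\mathrm{Ord}\times x^{<\omega}\to L(Z,x),$$
definable in $L(Z,x)$ uniformly from $Z$ and $x$.

For $x$ nonempty and transitive, $\mathrm{Col}(\omega,x)=x^{<\omega}$ adds a surjection $k:\omega\to x$. Put $E_k=\{(m,n):k(m)\in k(n)\}$. We recover $k$ from $E_k$ by the recursion $k(n)=\{k(m):(m,n)\in E_k\}$. So for $k$ generic over $L(Z,x)$,
$$L(Z,x)[k]=L[Z][E_k]\models\mathrm{ZFC}.\tag{1}$$

We use the following standard facts. For the first three, see [J, Chapters 15–16].

**(F1)** If $W$ is a generic extension of $W_0\models\mathrm{ZFC}$ and $a\in W$ is a set of ordinals, then $W_0[a]$ is a generic extension of $W_0$, and $W$ is a generic extension of $W_0[a]$.

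**(F2)** The product lemma and the two-step iteration lemma hold in ZF. A subset of the ground model that lies in two mutually generic extensions lies in the ground model.

**(F3)** (Easton's lemma, ZFC.) If $\lambda$ is regular and uncountable, $|\mathbb P|<\lambda$, and $\mathbb Q$ is ${<}\lambda$-closed, then $\mathbb Q$ adds no reals to a $\mathbb P$-generic extension.

**(F4)** If $V=L(Z,V_{\omega+1})$ for a set of ordinals $Z$, then $\mathrm{DC}_{\mathbb R}$ implies DC.

**(F5)** Assume ZF + DC + AD and let $X=(2^\omega)^n$.

- (a) Every subset of $X$ has the Baire property.
- (b) A wellordered union of meager subsets of $X$ is meager.
- (c) Every relation $R\subseteq X\times\mathbb R$ with domain $X$ can be uniformized on a comeager set.

Part (b) follows from (a) and the Kuratowski–Ulam theorem. Part (c) comes from the unfolded Banach–Mazur game [K2, §21], in which II also plays the digits of a witness. Player I cannot win because $R$ has full domain, and a winning strategy for II gives the uniformization.

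## 3. Two genericity lemmas

Both lemmas are classical in substance. The first is Vopěnka's theorem, in the form used by Woodin. The second belongs to the Solovay–Grigorieff theory of intermediate models [G]. We prove the exact forms needed.

**Lemma 1.** *Let $Y$ be nonempty and transitive, and let $N=L(Y)$. There is a set of ordinals $Z\in N$ such that $N[e]$ is a generic extension of $L[Z]$ whenever $e$ is $\mathrm{Col}(\omega,Y)$-generic over $N$.*

*Proof.* Let OD mean ordinal definable in $N$ from the parameter $Y$. Let $\mathbb Q$ consist of the pairs $(n,A)$ with $A$ a nonempty OD subset of $Y^n$. Put $(m,B)\le(n,A)$ if $m\ge n$ and $s{\restriction}n\in A$ for all $s\in B$.

Using an OD wellorder, identify $\mathbb Q$ with a poset on an ordinal. Let $Z$ be an OD set of ordinals coding this poset and the relation
$$\{((n,A),i,l): i,l<n\text{ and } s(i)\in s(l)\text{ for all }s\in A\}.$$
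Every member of $L[Z]$ is OD.

The set $G_e=\{(n,A):e{\restriction}n\in A\}$ is a filter on $\mathbb Q$. Let $D\in L[Z]$ be dense. Fix $n$, and let $A$ be the set of $s\in Y^n$ that have no extension lying in any $B$ with $(m,B)\in D$. Then $A$ is OD. If $A$ were nonempty, some $(m,B)\in D$ would lie below $(n,A)$, and any member of $B$ would contradict the definition of $A$. So $A$ is empty for every $n$, and by genericity of $e$ the filter $G_e$ meets $D$.

Thus $G_e$ is generic over $L[Z]$. From $Z$ and $G_e$ we compute $E_e$, hence $e$ and $Y$. Therefore $L[Z][G_e]=N[e]$. ∎

**Lemma 2.** *Let $Z$ be a set of ordinals and $W$ a generic extension of $L[Z]$. Let $x\in W$ be nonempty and transitive, and put $M=L(Z,x)$. If $E\in W$ and $E\subseteq y\in M$, then $L(Z,x,E)$ is a generic extension of $M$.*

*Proof.* Let $k$ be $\mathrm{Col}(\omega,x)$-generic over $W$. By (1) and (F1), $W[k]$ is a generic extension of $M[k]$, and hence of $M$. Write $W[k]=M[K]$, where $K$ is an $M$-generic ultrafilter on a complete Boolean algebra $\mathbb B$ of $M$. Choose a name $\dot E$ for $E$, and put $b_a=\|\check a\in\dot E\|$ for $a\in y$.

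In $M$ define $B_0=\{b_a:a\in y\}$ and
$$B_{\xi+1}=B_\xi\cup\{\neg b:b\in B_\xi\}\cup\{\textstyle\bigvee X:X\subseteq B_\xi\},$$
taking unions at limits. The sequence stabilizes at a complete subalgebra $\mathbb B'$. The filter $G=K\cap\mathbb B'$ is $\mathbb B'$-generic over $M$, and $E=\{a:b_a\in G\}\in M[G]$.

Conversely, the sets $G_\xi=K\cap B_\xi$ satisfy $G_0=\{b_a:a\in E\}$ and
$$G_{\xi+1}=G_\xi\cup\{\neg b:b\in B_\xi\setminus G_\xi\}\cup\{\textstyle\bigvee X:X\in\mathcal P(B_\xi)^M,\ X\cap G_\xi\neq\emptyset\},$$
with unions at limits. This recursion can be carried out in $L(Z,x,E)$. So $G$ belongs to that model, and $M[G]=L(Z,x,E)$. ∎

## 4. Determinacy over a countable set of reals

For $\sigma\prec V_\alpha$, let $\pi_\sigma:\sigma\to Y_\sigma$ be the transitive collapse. The point of the next lemma is that $Z$ is arbitrary, so it can be the set from Lemma 1.

**Lemma 3.** *Assume AD. Let $\alpha>\omega$, let $\mu$ witness that $\omega_1$ is $V_\alpha$-supercompact, and let $Z$ be a set of ordinals. Then $\mathrm{DC}_{\mathbb R}$ holds, and for $\mu$-almost every $\sigma$:*

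1. *$\sigma\prec V_\alpha$;*
2. *$Y_\sigma$ is a rank initial segment of $M_\sigma=L(Z,Y_\sigma)$;*
3. *$M_\sigma\models\mathrm{AD}+\mathrm{DC}_{\mathbb R}$.*

*Proof.* Countable completeness and finitely many applications of normality give:

$(*)$ If $\emptyset\ne F(\sigma)\subseteq\sigma^{<\omega}$ for almost every $\sigma$, then a single tuple lies in $F(\sigma)$ for almost every $\sigma$.

Let $T$ be any relation on $V_\alpha$. We claim that almost every $\sigma$ is elementary in $(V_\alpha,\in,T)$. Otherwise, by countable completeness and $(*)$, one formula and one tuple of parameters violate the Tarski–Vaught test for almost every $\sigma$. But by fineness, any fixed witness belongs to almost every $\sigma$.

This proves (1). It also proves $\mathrm{DC}_{\mathbb R}$, since a total relation on $\mathbb R$ is then total on some nonempty countable set.

Form the ultraproduct $\mathcal M=\prod_\sigma M_\sigma/\mu$, using all functions in $V$. We do not need it to be wellfounded. Łoś's theorem holds for each formula, and only the existential step needs proof. Suppose $M_\sigma\models\exists v\,\varphi(v,f(\sigma))$ almost everywhere. By $(*)$ there is a fixed $s\in V_\alpha^{<\omega}$ such that, almost everywhere, some ordinal $\xi$ satisfies
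$$M_\sigma\models\varphi\big(\Phi_{Z,Y_\sigma}(\xi,\pi_\sigma\circ s),\,f(\sigma)\big).$$
Taking the least such $\xi$ defines a witnessing function.

By fineness and normality, $y\mapsto[\sigma\mapsto\pi_\sigma(y)]_\mu$ is an isomorphism from $(V_\alpha,\in)$ onto the members of $[\sigma\mapsto Y_\sigma]_\mu$, which is a transitive set of $\mathcal M$. Identify the two.

By induction, $V_\beta^{\mathcal M}=V_\beta$ for all $\beta\le\alpha$. Indeed, for $\beta<\alpha$, any subset of $V_\beta$ in $\mathcal M$ has the same members as some element of $V_{\beta+1}\subseteq V_\alpha$, and so equals it. Łoś's theorem now gives (2).

In particular, $\mathcal M$ has the same reals as $V$, and each of its sets of reals is a set of reals of $V$. Strategies for integer games and $\omega$-sequences of reals are coded by reals. So AD and $\mathrm{DC}_{\mathbb R}$ pass from $V$ to $\mathcal M$, and Łoś's theorem gives (3). ∎

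Each $Y_\sigma$ is countable and transitive, so it is coded by a real. Hence it belongs to $L(\mathbb R)$ and is countable there.

## 5. Proof of Theorem A

**Lemma 4.** *Let $Z$ be a set of ordinals. Suppose that $M_0=L(Z,Y_0)$ satisfies DC + AD, and that $Y_0=V_{\omega+1}^{M_0}$ is countable. Then there are an inner model $M$, an elementary embedding $j:M_0\to M$ fixing every ordinal, and a continuous injection $h:2^\omega\to2^\omega$ whose range is a subset of $M$.*

*Proof.* The model $M_0$ contains only countably many dense open subsets of the posets $(2^{<\omega})^n$, $n<\omega$. Enumerate them. Build a Cantor scheme of binary strings, extending the strings on level $m$ so that every injective tuple of the appropriate length belongs to each of the first $m$ dense sets. This gives a continuous injection $h$ such that any finitely many distinct members of $P=\operatorname{ran}h$ are mutually Cohen generic over $M_0$.

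Let $X_n=((2^\omega)^n)^{M_0}$. For a nonempty finite $F\subseteq P$ of size $n$, let $c_F$ list $F$ in lexicographic order. Let $U_F$ consist of those $A\in\mathcal P(X_n)^{M_0}$ that are comeager, in the sense of $M_0$, in a basic open set determined by initial segments of the coordinates of $c_F$. This is a proper filter containing the comeager sets of $M_0$. It has four further properties.

**(i)** *$U_F$ is an ultrafilter on $\mathcal P(X_n)^{M_0}$.* By (F5a), the basic open sets in which a given $A$ is meager or comeager form a dense set in $M_0$, and $c_F$ is generic.

**(ii)** *If $F\subseteq F'$ and $p:X_{|F'|}\to X_{|F|}$ is the corresponding projection, then $A\in U_F$ if and only if $p^{-1}[A]\in U_{F'}$.* The forward direction holds because preimages of meager sets under projections are meager. The converse follows from (i).

**(iii)** *Every $f:X_n\to\mathrm{Ord}$ in $M_0$ is constant on a set in $U_F$.* By (F5a) and (F5b), the basic open sets in which some fiber of $f$ is comeager are dense.

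**(iv)** *Every relation $R\subseteq X_n\times Y_0^{<\omega}$ in $M_0$ with domain in $U_F$ is uniformized on a set in $U_F$ by a function in $M_0$.* Extend $R$ trivially outside its domain, code $Y_0^{<\omega}$ by the reals of $M_0$, and apply (F5c).

Form the direct limit of the ultrapowers of $M_0$ by the $U_F$. Its elements are represented by pairs $(F,f)$, where $f\in M_0$ is a function on $X_{|F|}$. To compare two pairs for equality or membership, pull both back to a common finite superset $F'$ and use $U_{F'}$. This is well defined by (ii).

Łoś's theorem holds for this limit. For the existential step, suppose that $M_0\models\exists v\,\varphi(v,f(y))$ for $U_F$-almost every $y$. Working in $M_0$, let $\xi(y)$ be the least $\xi$ such that
$$\exists s\in Y_0^{<\omega}\ \ \varphi\big(\Phi_{Z,Y_0}(\xi,s),f(y)\big).$$
By (iv), choose a corresponding $s(y)$ almost everywhere. Then $y\mapsto\Phi_{Z,Y_0}(\xi(y),s(y))$ is a witnessing function in $M_0$.

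So constant functions give an elementary embedding $j$ of $M_0$ into the limit. By (iii), the ordinals of the limit are exactly the $j(\xi)$ for $\xi\in\mathrm{Ord}$. The rank function of the limit therefore shows that it is wellfounded. It is also set-like, since each member of $(F,f)$ has a representative with values in $\bigcup\operatorname{ran}f\cup\{\emptyset\}$.

Let $M$ be its transitive collapse. Then $j:M_0\to M$ fixes every ordinal. For $c\in P$, the pair $(\{c\},\mathrm{id})$ represents $c$, because $\{y:y(m)=c(m)\}\in U_{\{c\}}$ for every $m$. So $P\subseteq M$. ∎

*Proof of Theorem A.* Let $N=L(\mathbb R)=L(V_{\omega+1})$, and take $Z\in N$ from Lemma 1. Since $\mathbb R$ and $V_{\omega+1}$ are in bijection, Lemma 3 applies with $\alpha=\omega+1$. Together with (F4), it shows that $N\models\mathrm{DC}+\mathrm{AD}$. It also gives a set $Y_0$, countable in $N$, such that
$$M_0=L(Z,Y_0)\models\mathrm{DC}+\mathrm{AD}\qquad\text{and}\qquad Y_0=V_{\omega+1}^{M_0}.$$

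Apply Lemma 4 inside $N$ to obtain $j:M_0\to M\subseteq N$ and $h$. Since $j$ fixes the ordinals, $j(Z)=Z$. By elementarity, $M\models\mathrm{DC}+\mathrm{AD}$ and $M=L(Z,x)$, where $x=V_{\omega+1}^M$. Moreover,
$$\omega_1^M=j(\omega_1^{M_0})=\omega_1^{M_0}.$$
This ordinal is countable in $N$ because $Y_0$ is. So (1) and (3) hold.

Let $t\subseteq\omega$ code $h$. Every $y\in2^\omega$ can be computed from $t$ and $h(y)$, and $h(y)\in M$. Thus $L(Z,x,t)$ contains every real. It is contained in $N$, so
$$L(Z,x,t)=N.$$

Let $e$ be $\mathrm{Col}(\omega,V_{\omega+1})$-generic over $N$. By the choice of $Z$, Lemma 2 applies with $W=N[e]$ and $E=t$. Hence $N=M[G]$ for an $M$-generic filter $G$ on a poset of $M$. This proves (2).

Finally, some condition in $G$ forces "DC + AD holds and the ground model's $\omega_1$ is countable". The part of the poset below that condition witnesses the last assertion of the theorem. ∎

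## 6. Proof of Theorem B

In the previous construction the reals of $M$ stay uncountable, since they include a perfect set. To make them countable, we replace the Cohen reals by Cohen subsets of a large ordinal. The following proposition does not use determinacy.

**Proposition 5.** *Let $N=L(Y)$ and $Z$ be as in Lemma 1. Let $x\in N$ be nonempty and transitive, let $M_0=L(Z,x)$, and let $\eta$ be an ordinal. There is a poset in $N$ whose generic extensions have inner models $M\supseteq M_0$ and $N'\supseteq N$ such that*
$$V_\eta^M=V_\eta^{M_0},\qquad V_\eta^{N'}=V_\eta^N,$$
*and $N'$ is a generic extension of $M$.*

*Proof.* Increase $\eta$ so that $x$ and $Y$ have rank below $\eta$. Throughout, $e$ denotes a $\mathrm{Col}(\omega,Y)$-generic surjection.

**Step 1: a poset that adds no small sets.** Let $U$ be either $M_0$ or $N$, and let $v=V_\eta^U$, so that $U=L(Z,v)$. If $k$ is $\mathrm{Col}(\omega,v)$-generic over $N[e]$, then $U[k]$ is a generic extension of $L[Z]$ by (1) and (F1). So there are an ordinal $\rho_U$ and a condition $p_U\in\mathrm{Col}(\omega,v)$ that forces over $U$: "the universe is a generic extension of $L[Z]$ by a poset on $\rho_U$".

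Let $\lambda$ be an uncountable regular cardinal of $L[Z]$ above both ordinals $\rho_U$. Let $\mathbb C=(2^{<\lambda})^{L[Z]}$.

*Claim. For $U\in\{M_0,N\}$ and $n<\omega$, forcing with $\mathbb C^n$ over $U$ adds no subsets of $v=V_\eta^U$.*

Let $H$ be $\mathbb C^n$-generic over $U$, and let $k\supseteq p_U$ be generic over $U[H]$. By (F3) applied in $L[Z]$, the models $U[k]$ and $U[k][H]$ have the same reals. Since $k$ enumerates $v$, every subset of $v$ in $U[H]$ lies in $U[k]$. By (F2) it lies in $U$. This proves the claim.

**Step 2: the models.** Let $I=Y\times\omega$. Let $\mathbb S\in N$ be the poset of finite partial functions from $I$ to $\mathbb C$, ordered by coordinatewise extension. An $N$-generic filter $K\subseteq\mathbb S$ adds pairwise distinct functions $a_i:\lambda\to2$ for $i\in I$. Define
$$A=\{a_i:i\in I\},\qquad f(a_{(y,n)})=y,\qquad E=\{(a,b)\in A^2:f(a)\in f(b)\},$$
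and put
$$M=L(Z,x,A),\qquad N'=L(Z,x,A,E).$$

The recursion $f(b)=\{f(a):(a,b)\in E\}$ shows that $f\in N'$. Hence $Y\in N'$ and $N\subseteq N'$.

Take $e$ generic over $N[K]$. Then $W=N[K][e]=N[e][K]$ is a generic extension of $L[Z]$. Apply Lemma 2 to the transitive closure of $\{x,A\}$ and to $E\subseteq A^2$. It shows that $N'$ is a generic extension of $M$.

**Step 3: $V_\eta^{N'}=V_\eta^N$.** By induction on rank, it suffices to show that every $D\subseteq V_\eta^N$ in $N'$ belongs to $N$. There are a finite $F\subseteq I$, a parameter $w\in N$, and a formula $\psi$ such that
$$d\in D\iff N[K]\models\psi\big(d,w,A,E,\langle a_i:i\in F\rangle\big).$$
Write $\psi_d$ for the corresponding sentence of the forcing language, using the canonical names. These names are fixed by every permutation of $I$ in $N$ that preserves first coordinates and fixes $F$ pointwise.

Suppose $p\Vdash\psi_d$ and $q\le p{\restriction}F$. There is such a permutation $\tau$, with finite support, that moves $\operatorname{dom}p\setminus F$ off $\operatorname{dom}q$. Then $\tau p$ forces $\psi_d$ and is compatible with $q$. It follows that $p{\restriction}F\Vdash\psi_d$.

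Hence $D\in N[\langle a_i:i\in F\rangle]$, which is a $\mathbb C^{|F|}$-generic extension of $N$. By the claim, $D\in N$.

**Step 4: $V_\eta^M=V_\eta^{M_0}$.** In $N[e]$ choose a bijection between $I$ and $\omega$. It turns $K$ into a filter $K^*$ on the poset of finite partial functions from $\omega$ to $\mathbb C$. This poset belongs to $M_0$, and $K^*$ is generic over $N[e]$, hence over $M_0$.

The set $A$ is the set of functions added by $K^*$, so $M=L(Z,x,A)$ is an inner model of $M_0[K^*]$. The canonical name for $A$ is fixed by every finitely supported permutation of $\omega$. Repeat Step 3 over $M_0$, using these permutations and omitting $E$. Every subset of $V_\eta^{M_0}$ in $M$ then lies in a $\mathbb C^n$-generic extension of $M_0$ for some $n$. By the claim, it lies in $M_0$. ∎

*Proof of Theorem B.* Let $N=L(V_{\alpha+1})$ and take $Z$ from Lemma 1. Choose $\sigma$ satisfying the conclusions of Lemma 3 for this $Z$. Put $M_0=L(Z,Y_\sigma)$, so that $Y_\sigma=V_{\bar\alpha}^{M_0}$ for some $\bar\alpha$ with $\omega<\bar\alpha\le\alpha$. Apply Proposition 5 with $x=Y_\sigma$ and $\eta=\alpha+1$, forcing over $V$, and write $N'=M[G]$.

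Both $M_0$ and $N$ satisfy AD. Since AD depends only on $V_{\omega+2}$ and $\eta\ge\omega+2$, both $M$ and $M[G]$ satisfy AD. This gives (1).

The set $V_{\bar\alpha}^M=Y_\sigma$ is countable in $N$. Also $\sigma\in V_{\alpha+1}\subseteq N$, so the elementary embedding $\pi_\sigma^{-1}:Y_\sigma\to V_\alpha$ belongs to $N\subseteq M[G]$. This gives (2).

If $\alpha>\omega_1$, the critical point of $\pi_\sigma^{-1}$ is $\sigma\cap\omega_1$. By elementarity, this is the supremum of the order types of the wellorders of $\omega$ in $\sigma$. Since $\sigma$ and $M$ have the same reals, it equals $\omega_1^M$. This gives (3).

If $\alpha\ge\omega+2$, then $\pi_\sigma^{-1}$ restricts to an elementary embedding $V_{\omega+2}^M\to V_{\omega+2}$. Payoff sets and strategies for real games are coded by sets of reals, so $\mathrm{AD}_{\mathbb R}$ is a first-order property of $V_{\omega+2}$. This gives (4). ∎

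## 7. The collapse of $\omega_1$ is necessary

The following is a variant, for arbitrary models of AD, of results of Veličković and Woodin [VW, Theorems 3 and 9].

**Proposition 6.** *Let $M\subseteq N$ be transitive models of ZF with different reals, and suppose $N\models\mathrm{AD}$. Then some real of $N$ eventually dominates every member of $\omega^\omega\cap M$, and $\omega_1^M$ is countable in $N$.*

*Proof.* Work in $N$. Under AD, every subset of $\omega^\omega$ is either bounded under eventual domination or contains a superperfect set [K1]. If all branches of a superperfect tree lie in $M$, then all reals lie in $M$ [VW, Theorem 1 and Corollary 1]. So some $d$ dominates $\omega^\omega\cap M$.

Suppose $\omega_1^M=\omega_1$. Consider the game in which I plays $u$, II plays $v$, and II wins if and only if either $u\notin\mathrm{WO}$, or $v\in\mathrm{WO}\cap M$ and $|v|\ge|u|$. By $\boldsymbol\Sigma^1_1$-boundedness, I has no winning strategy. So II has a winning strategy $\tau$.

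Let $H=L[\tau,d]$ and $\gamma=\omega_1^H$. By AD, $\mathcal P(\gamma)^H$ is countable, so $H$-generic filters for $\mathrm{Col}(\omega,\gamma)$ and its square exist below every condition.

Given an $H$-generic $g$, apply $\tau$ to the canonical code for $\gamma$ obtained from $g$. The reply is a wellorder in $M\cap H[g]$ of length at least $\gamma$. Let $r_g(n)$ be the rank of $n$ in this wellorder if that rank is defined and below $\gamma$, and $0$ otherwise. Then $r_g:\omega\to\gamma$ is a surjection in $M$. It is the interpretation of a single name $\dot r\in H$, which is therefore forced to be a surjection.

For mutually generic $g,g'$, put
$$z(n)=\min\{m:r_{g'}(m)=r_g(n)\}.$$
Then $z\in M$. We show that $d$ does not dominate $z$, which is a contradiction.

Fix a condition $(p,q)$ and $l<\omega$, and extend $p$ to decide $\dot r{\restriction}l$. Since $\gamma$ is uncountable in $H$, there is $n\ge l$ such that $\dot r(n)$ has infinitely many possible values below $p$. Extend $q$ to decide $\dot r(0),\dots,\dot r(d(n))$. Then extend $p$ to give $\dot r(n)$ a value different from all of these. The resulting condition forces $z(n)>d(n)$. By density, this inequality holds for infinitely many $n$. ∎

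## 8. What remains open

We do not determine the exact consistency strength of an AD-preserving poset that adds a real, nor whether its ground model can satisfy $V=L(\mathbb R)$. Ikegami and Trang also ask for an elementary $j:V\to V[G]$ that moves an ordinal, with $(V[G],\in,j)\models\mathrm{ZF}+\mathrm{AD}$. Theorem B gives such embeddings only between rank initial segments.
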